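# Log-concavity and the hard Lefschetz property for Hamiltonian circle actions with isolated fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Hamiltonian circle action with isolated fixed points on a closed symplectic manifold, it is not known whether the Duistermaat–Heckman function is log-concave, whether the hard Lefschetz property holds, or whether the even Betti numbers are unimodal. We prove all three, together with the Hodge–Riemann relations, in every dimension and for arbitrary weights, under one hypothesis on quantum cohomology: at most two idempotents merge in codimension one. The hypothesis holds if the big equivariant quantum cohomology is normal. We have not been able to remove it.

## 1. Introduction

Let a torus act in a Hamiltonian fashion on a closed connected symplectic manifold $(M^{2n},\omega)$. The **Duistermaat–Heckman function** is the density of the image of the Liouville measure under the moment map. It is log-concave for Kähler actions [Gr, Ok], and Ginzburg and Knutson conjectured that it always is. Karshon [Ka] disproved this. Lin [Lin] traced the failure in dimension six to fixed four manifolds with $b^+>1$, and proved the conjecture in that dimension when there are none.

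This leaves the case of isolated fixed points in higher dimensions, where log-concavity is known for semi-free actions [C1]. Two related questions were raised in 2005 [BIRS]. Karshon asked whether $M$ must have the hard Lefschetz property, and Tolman asked whether its even Betti numbers must be unimodal. The first has a positive answer when the moment map is self-indexing [CK]. The second has a positive answer up to dimension ten, and [C2] lists it as open in general.

We reduce these three problems to one property of quantum cohomology. Suppose that the circle has $r$ fixed points and that $[\omega]$ is integral. The big equivariant quantum cohomology is a family of $r$-dimensional commutative algebras. It depends on the equivariant parameter $\lambda$, the Novikov variable $q$ and a bulk parameter $t\in\mathbb C^r$, and it converges for small $q$ and $t$ (Proposition 3.2). We call the action **tame** if, for arbitrarily small $q>0$, the set of $(\lambda,t)$ with $|\lambda|<3$ and $t$ near $0$ where the algebra has at most $r-2$ characters has codimension at least two.

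The action is tame if the small algebra ($t=0$) has at least $r-1$ characters for all such $\lambda$. It is also tame if the spectrum of the big algebra is normal, since the generic caustic is then of type $A_2$ [He].

**Theorem 1.1.** *Let the circle act tamely on $(M,\omega)$ with isolated fixed points. Let $\omega'$ be any symplectic form joined to $\omega$ by a path of invariant symplectic forms.*

*a) $(M,\omega')$ has the hard Lefschetz property, and $(-1)^k\int_M\alpha^2\omega'^{\,n-2k}>0$ for every nonzero primitive $\alpha\in H^{2k}(M,\mathbb R)$. In particular the even Betti numbers are unimodal.*

*b) Suppose the circle lies in a torus of dimension $l<n$ whose action on $(M,\omega')$ is effective and Hamiltonian. Then the Duistermaat–Heckman function $f$ of the torus has $f^{1/(n-l)}$ concave on the interior of the moment polytope. In particular $f$ is log-concave.*

Every invariant form can be deformed to an integral one. Hence a counterexample to any of the three statements must have non-normal big equivariant quantum cohomology. No positivity of $c_1$ and no complex structure is assumed.

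The theorem does not settle the three problems, because we cannot show that every action is tame. Read literally, a statement in [J, §2.2] would give tameness for all generically semisimple Frobenius manifolds. There are, however, Frobenius manifolds that lose several idempotents along a hypersurface (see [R]), so we do not use that statement. Tameness enters only in Lemma 5.1.

The proof builds from quantum cohomology and the Gamma class a candidate for a monopole on a solid torus, depending on a scale $\varepsilon$. A maximum principle shows that its regularity does not depend on the parameters. It is regular for small $\varepsilon$, and its limit as $q\to0$ encodes the Hodge–Riemann relations.

Several ingredients are borrowed.

- That $tt^*$ geometry with an equivariant parameter is a periodic monopole is an idea from physics [CGV, FZ].
- The Gamma structure and the shift operators follow Iritani [I1, I2]. Convergence arguments of our kind appear in [CI] and, for GKM manifolds, in [Mi].
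- Stokes bases and their mutations come from [Du, GGI]. The positivity argument in Section 5 is a variant of those in [Sa, GIL].
- Section 4 uses Ward's twistor construction [W] and a continuity method in the manner of [Do].

Section 2 fixes notation. Section 3 contains the main construction, Section 4 the maximum principle, and Section 5 the case of small scale. Sections 6 and 7 prove parts a) and b).

## 2. Preliminaries

### 2.1. Fixed points

Let $F$ be the fixed set and $w_{p,1},\dots,w_{p,n}$ the weights at $p\in F$. Let $e_p$ be their product, $c_p$ their sum and $d_p$ the number of negative ones. The equivariant symplectic class restricts at $p$ to $h_p\lambda$. Our sign convention is that $h$ is largest where all weights are positive. We take $h_p\in\mathbb Z$.

By Morse theory [GT], $H^*_{S^1}(M,\mathbb R)$ has a basis $\alpha_p$ with $\alpha_p|_{p'}=f_p(p')\lambda^{d_p}$, where
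$$f_p(p)\ne0,\qquad f_p \text{ is supported on } \{p\}\cup\{h<h_p\}.\tag{2.1}$$

### 2.2. Equivariant K-theory

Let $K\subset\mathbb C[T^{\pm1}]^F$ be the image of $K_{S^1}(M)\otimes\mathbb C$. It is preserved by the map $\iota$ that conjugates coefficients. Morse theory [HL] gives two bases of $K$, which we regard as the columns of matrices $E^+$ and $E^-$:

- $E^+_p$ is supported on $\{p\}\cup\{h<h_p\}$, with value $\prod_{w<0}(1-T^{-w})$ at $p$;
- $E^-_p$ is supported on $\{p\}\cup\{h>h_p\}$, with value $\prod_{w>0}(1-T^{w})$ at $p$.

Put $\kappa=\operatorname{diag}\prod_i(1-T^{w_{p,i}})^{-1}$. The index pairing $(a,b)=a(T^{-1})^t\kappa\, b(T)$ is perfect on $K$, since $(E^-,E^+)$ is triangular with units on the diagonal.

Set $T=e^{2\pi i\eta}$. Then $K$ generates a periodic locally free subsheaf $\mathcal K\subset\mathcal O^F$ on the $\eta$-plane, equal to $\mathcal O^F$ away from $\mathbb Q$. By localization [Se] and the Chern character, its germ at a fraction $c$ with denominator $m$ is generated by the restrictions to $F$ of $H^*_{S^1}(M^{\mathbb Z_m})$, with equivariant parameter $\eta-c$.

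### 2.3. Gromov–Witten invariants

We use genus zero equivariant Gromov–Witten invariants, their standard axioms, and the virtual localization formula in the form of [GP]. For the symplectic category see [CL]. Lemma 3.1 applies the formula to a symplectic orbifold, as in [CR, CDH].

Put $\tau=\sum t_p\alpha_p$, and let $J$ be the matrix whose column for a basis class $\alpha$ is
$$J_\alpha(p)=\alpha|_p+\sum_{d,k}\frac{q^{\omega(d)}}{k!}\Big\langle\alpha,\tau,\dots,\tau,\frac{[p]}{z-\psi}\Big\rangle_{0,k+2,d}.$$
Its coefficients are rational in $(\lambda,z)$. They are regular at $\lambda=0$ as $H^*_{S^1}(M)$-valued functions, and $J_1=1+\tau/z+O(z^{-2})$.

With $\eta=\lambda/z$ and $\Gamma_p=\prod_i\Gamma(1+w_{p,i}\eta)$, define
$$\Psi(\lambda,z)=z^{-n/2}\operatorname{diag}\big(z^{-c_p\eta}q^{h_p\eta}/\Gamma_p\big)\,J .$$
Let $E=c_1+\sum(1-d_p)t_p\alpha_p$ and $\mu=\operatorname{diag}(d_p-n/2)$. The quantum differential equation, homogeneity and unitarity [Gi] take the form
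$$z\partial_{t_p}\Psi=\Psi\,(\alpha_p*),\qquad(\lambda\partial_\lambda+z\partial_z)\Psi=\Psi\,(\mu-z^{-1}E*),\tag{2.2}$$
$$\Psi(\lambda,e^{\pi i}z)^t\,\kappa\,\Psi(\lambda,z)=(2\pi)^{-n}\Big(\int_M\alpha_p\alpha_{p'}\Big).\tag{2.3}$$
The monodromy of $\Psi$ around $z=0$ is left multiplication by the unit $\mathfrak m=(-1)^nT^{-c_p}$ of $K$.

## 3. Main construction

**Lemma 3.1.** *Let $c=k/m$ in lowest terms. Each coefficient of the formal series $\big(q^{ch_p}z^{-c_p\eta}J_\alpha(p)/\Gamma_p\big)_{p\in F}$ is a section of $\mathcal K$ near $\eta=c$, holomorphic in $z\neq0$.*

*Proof.* For $c=0$ this holds because $J_\alpha$ and $\Gamma_p$ are restrictions of equivariant classes.

Otherwise put $Z=M^{\mathbb Z_m}$. Let $X\to\mathbb P(1,m)$ be the symplectic orbifold bundle with fibre $M$ associated with the line bundle $L$ of degree $c$. Take $0$ to be the smooth pole and $\infty$ the orbifold pole. A two-torus acts on $X$. It has weight $z$ on the base at $0$, and acts on the fibres over $0$ and $\infty$ with parameters $\lambda$ and $\lambda-cz$.

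Count stable sections with the following insertions: one class $i_{0*}\alpha$, any number of classes $i_{0*}\tau/z$, and a class $\beta\in H^*_{S^1}(Z)$ at the twisted point over $\infty$. Here $i_0$ is the inclusion of the fibre over $0$. The moduli spaces are compact, so each coefficient of the result is polynomial in $\lambda$.

A fixed stable section consists of a constant section $\sigma_p$ with bubbles over $0$ and $\infty$. The contributions are these.

- The area of $\sigma_p$ is $ch_p$ plus a constant.
- The bubbles over $0$ contribute $J_\alpha(p)$.
- The bubbles over $\infty$ contribute the restriction to $p$ of a class $\hat\beta=\beta+O(q)$ on $Z$. It is a push-forward under evaluation at the node, so it is regular at $\lambda=cz$.
- The normal bundle of $\sigma_p$ is $\bigoplus L^{w}$.

Put $s=\eta-c$. The inverse Euler class of $H^0(L^w)-H^1(L^w)$ is
$$z^{-1-\lfloor wc\rfloor}\,\Gamma(\{wc\}+ws)/\Gamma(1+w\eta).$$
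For a weight of $T_pZ$ we have $\Gamma(ws)=\Gamma(1+ws)/ws$. For a normal weight, $\Gamma(\{wc\}+ws)$ is a unit at $s=0$. Hence
$$\sum_p\frac{q^{ch_p}z^{-c_p\eta}J_\alpha(p)}{\Gamma_p}\cdot\frac{\gamma(p)\hat\beta(p)}{e(T_pZ)}$$
is regular at $s=0$, where $\gamma$ is an invertible characteristic class of $TZ$ and the normal eigenbundles. The map $\beta\mapsto\gamma\hat\beta$ is invertible, so the lemma follows from Poincaré duality on $Z$. ∎

**Proposition 3.2.** *There are $q_0,t_0>0$ such that the following hold for $0<q<q_0$, $|t|<t_0$ and $|\lambda|<4$.*

*a) The quantum product converges. For $z\ne0$ the series $\Psi$ converges, and its columns form a frame of $\mathcal K$ at $\eta$. In a basis of $K$ we have $\Psi^{\pm1}=O(e^{C/|z|})$ for $|z|\le1$ and bounded $\arg z$.*

*b) Let $|\lambda|\ge\frac12$, and let $z\to0$ in a closed sector where $\eta$ is never real. Then $\Psi=e^{W/z}R$, where $R$ tends to an invertible matrix $R_0(\lambda)$ and $W$ is diagonal with*
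$$W_p=U_p+\lambda\Big(h_p\log q+\sum_iw_{p,i}(1-\ell_{p,i})\Big).$$
*Here $U_p$ is holomorphic and bounded uniformly in $q$, and $\ell_{p,i}=\log z+\operatorname{Log}(w_{p,i}\eta)$ is a branch of $\log(w_{p,i}\lambda)$.*

*c) The matrix $\mathbb S=\Psi(\lambda,z)^{-1}\Psi(\lambda+z,z)$ is holomorphic and invertible for $|\lambda|<3$ and $|z|<1$.*

*Proof.* First let $\frac12\le|\lambda|\le4$. The algebra is semisimple at $q=t=0$. So, as formal series [Gi],
$$J=e^{U/z}\,Y\,(\alpha_{p'}|_p),$$
where $U$ is diagonal and vanishes at $q=t=0$. The coefficients of $Y$ are rational in $\eta$ and regular at $\eta=\infty$, and $Y(0)=1$. By Lemma 3.1 their poles lie at points $c\in\frac1N\mathbb Z\setminus0$, where $N$ is the least common multiple of the weights.

Put $D_c=\operatorname{diag}\big(q^{ch_p}(\eta/\lambda)^{c_p\eta}e^{\eta U_p/\lambda}/\Gamma_p\big)$. Let $N^\pm$ be $E^\pm$ with each column divided by its diagonal entry, and use the sign of $c$. Near $c$ the diagonal entries of $D_c$ and $E^\pm$ vanish to the same order. So Lemma 3.1 says that $G_cY$ is holomorphic at $c$, where $G_c=D_c^{-1}(N^\pm)^{-1}D_c$.

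For bounded $U$, Stirling's formula and the triangularity of $N^\pm$ give $\|G_c-1\|\le C(C|q|)^{|c|}$ on an annulus of fixed size about $c$. If $\Pi_c$ denotes the polar part at $c$, then
$$Y(\eta)=1+\sum_c\Big[\Pi_c\big((1-G_c)Y\big)(\eta)-\Pi_c\big((1-G_c)Y\big)(0)\Big].$$
For small $q$ this is a contraction on bounded holomorphic functions outside small discs about the points $c$. Its solution is close to $1$, has a limit at $\eta=\infty$, and is holomorphic in $q^{1/N}$ and $U$.

The expansion of $J_1$ gives $\tau|_p=U_p+\lambda\,(Y'(0)\mathbf 1)_p$. The implicit function theorem then makes $U$ holomorphic in $(q^{1/N},t)$. By uniqueness of formal solutions, $J$ converges.

The coefficients of the quantum product are polynomials in $\lambda$, and those of $J(p)/\Gamma_p$ are entire. The maximum principle therefore extends convergence and the bounds, first across the small discs and then to $|\lambda|<4$. The frame property and the bound on $\Psi^{-1}$ follow from (2.3). This proves a), and b) follows from Stirling's formula.

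By a), $\mathbb S$ is single-valued, holomorphic and invertible for $z\ne0$. For $|\lambda|$ near $1$, part b) and the Phragmén–Lindelöf theorem show that $\mathbb S^{\pm1}$ is bounded as $z\to0$. So its negative Laurent coefficients vanish for these $\lambda$, and hence for all $\lambda$. ∎

By (2.2), $\mathbb S(\lambda,0)$ commutes with quantum multiplication. It is therefore multiplication by an invertible element $\mathfrak s$. For a character $\chi$ on the semisimple locus put
$$W=\chi(E)+\lambda\log\chi(\mathfrak s).$$
Then
$$\partial_{t_p}W=\chi(\alpha_p),\qquad\partial_\lambda W=\log\chi(\mathfrak s).\tag{3.1}$$
Near $|\lambda|=1$ this follows from b), and these $W$ are the functions in b). Elsewhere it follows by analytic continuation. For $\lambda\ne0$, the numbers $e^{W_j/\lambda}$ are the eigenvalues of the holomorphic element $\Theta=\exp(E/\lambda)*\mathfrak s$.

## 4. The maximum principle

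Fix $0<\varepsilon\le\varepsilon_0\le\frac14$. For $|u|\le1$, $x=u/\varepsilon$ and real $|\theta|\le2$, put
$$\eta(\zeta)=x/\zeta+\theta-\bar x\zeta,\qquad \Psi(\zeta)=\Psi(u+\varepsilon\theta\zeta-\bar u\zeta^2,\ \varepsilon\zeta).$$
Let $\sigma\zeta=-1/\bar\zeta$, with argument increased by $\pi$, and write $A^\star(\zeta)=A(\sigma\zeta)^\dagger$. We have $\eta(\sigma\zeta)=\overline{\eta(\zeta)}$. Define
$$G=\Psi^\star\kappa\Psi=(2\pi\varepsilon)^{-n}J^\star\operatorname{diag}\Big(q^{2h_p\eta}\varepsilon^{-2c_p\eta}\prod_i\frac{\Gamma(-w_{p,i}\eta)}{\Gamma(1+w_{p,i}\eta)}\Big)J.\tag{4.1}$$
The first expression and Proposition 3.2 a) show that $G$ is holomorphic and invertible near $|\zeta|=1$. The second shows that it is single-valued and that $G^\star=G$.

We call $G$ **positive** if $G=g^\star g$ with $g$ holomorphic and invertible on $|\zeta|\le1$. This is an open condition, and $g$ may be chosen locally to depend smoothly on parameters. Let $H$ be the Hermitian part of $\partial_\theta g(0)\,g(0)^{-1}$. Its Hilbert–Schmidt norm $|H|$ does not depend on the choice of $g$.

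Replacing $\theta$ by $\theta+1$ replaces $g$ by $g\,\mathbb S$. So positivity and $|H|$ are defined on the solid torus $\mathbb T=\{|u|\le1\}\times\mathbb R/\mathbb Z$.

**Lemma 4.1.** *If $q_0$ and $\varepsilon_0$ are small, then $G$ is positive on $\partial\mathbb T$, and $|H|\le C|\log q|$ there.*

*Proof.* Cut $\mathbb C^*$ along the four rays $\arg(x/\zeta)=\pm\frac\pi4,\pm\frac{3\pi}4$. Call the sectors upper, lower, right and left according to the position of $x/\zeta$. On the upper and lower sectors $\eta$ is not real.

On those two sectors put $v_p=W_p(u)/u$, with the branches of Proposition 3.2 b), and
$$X_0=\operatorname{diag}\exp\Big((x/\zeta+\bar x\zeta)\operatorname{Re}v_p+i\eta\operatorname{Im}v_p-\tfrac i2\sum_j\operatorname{Im}\ell_{p,j}\Big).$$
On the right and left sectors let $X_0$ be $E^+$, respectively $E^-$, times the continuation of the upper matrix.

In passing from the upper to the lower sector through the right one, $\ell_{p,j}$ increases by $2\pi i$ when $w_{p,j}<0$ and is otherwise unchanged. This multiplies the diagonal matrix by $\prod_{w<0}(-T^{-w})$, which is the leading term of the diagonal of $E^+$ for large $T$. The left side is similar. The off-diagonal entries of the jumps contain a positive power of $q^{|x|(|\zeta|+1/|\zeta|)}$.

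Hence all four jumps of $X_0$ are $1+O(e^{-c|x|(|\zeta|+1/|\zeta|)})$, with $c>0$ independent of the parameters. The same computation of branches gives, on the upper sector,
$$X_0^\star\kappa X_0=\operatorname{diag}\prod_j(1-T^{|w_{p,j}|})^{-1}.$$
This is close to $1$, and the same holds on the lower sector.

Since $|x|=1/\varepsilon$ is large, the Riemann–Hilbert problem with these jumps has a solution $\Xi$ uniformly close to $1$. Then $X=X_0\Xi$ is a holomorphic frame of $\mathcal K$ with the monodromy of $\Psi$.

The matrices $(X^{-1}\Psi)^{\pm1}$ near $0$, and $X^\star\kappa X$ on $\mathbb C^*$, are bounded in the upper and lower sectors. They grow at most exponentially in the other two. By Phragmén–Lindelöf, $X^{-1}\Psi$ is holomorphic and invertible at $0$, and $X^\star\kappa X$ is a constant close to $1$. So $G$ is positive.

Finally, $g(0)$ is a product of three factors: a matrix $C^1$-close to $1$, a diagonal matrix with entries $\exp(\theta W_p'(u)-i\theta\operatorname{Im}v_p)$, and a matrix independent of $\theta$. This bounds $H$. ∎

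**Proposition 4.2.** *If $G$ is positive on $\mathbb T$ for one value of $(\varepsilon,q,t)$, then it is positive on $\mathbb T$ for all values, and $|H|\le C|\log q|$ on $\mathbb T$.*

*Proof.* Suppose $G$ is positive on $\mathbb T$. The vector fields $\zeta\partial_x-\partial_\theta$ and $\partial_{\bar x}+\zeta\partial_\theta$ annihilate $\eta(\zeta)$, and hence $G$. For either field $V$ we get $(Vg)g^{-1}=-(g^\star)^{-1}Vg^\star$, which is therefore affine in $\zeta$. Comparing at $0$ and $\infty$ gives a unitary connection $D$ with
$$(\zeta D_x-D_\theta+H)g=0,\qquad (D_{\bar x}+\zeta D_\theta+\zeta H)g=0 .$$
Their compatibility conditions are the Bogomolny equations
$$[D_x,D_{\bar x}]=2D_\theta H,\quad[D_\theta,D_{\bar x}]=-D_{\bar x}H,\quad[D_x,D_\theta]=-D_xH .$$
The Bianchi identity then gives $(2D_\theta^2+D_xD_{\bar x}+D_{\bar x}D_x)H=0$. So $|H|^2$ is subharmonic for $\partial_\theta^2+\partial_x\partial_{\bar x}$, and Lemma 4.1 bounds it on $\mathbb T$.

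For $|\zeta|=1$ the two equations combine to
$$(\zeta D_x+\bar\zeta D_{\bar x}+2H)g=0.$$
This is an ordinary differential equation along straight lines that reach $\partial\mathbb T$. Since $D$ is unitary, it bounds $g^{\pm1}$ on the unit circle in terms of $\sup|H|$ and the boundary values.

These bounds are locally uniform in the parameters. By Montel's theorem and the identity $g=(g^\star)^{-1}G$, positivity on $\mathbb T$ is a closed condition. It is also open, and the parameter set is connected. ∎

## 5. Positivity at small scale

Fix $q<q_0$ as in the definition of tameness.

**Lemma 5.1.** *There is $t$ such that the algebra at $\lambda=0$ is semisimple with distinct $W_j(0)$, and $\Theta$ has no triple eigenvalue for $0<|\lambda|\le1$.*

*Proof.* Choose locally a holomorphic logarithm of $\mathfrak s$, and regard it as a vector field in $t$. By (3.1), the field $\partial_\lambda-\log\mathfrak s$ sends each $W_j$ to a constant. Its flow maps slices $\{\lambda=\text{const}\}$ to slices and preserves the characters $d_tW_j$. So it preserves the product on the semisimple locus, and by continuity everywhere.

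All slices outside a discrete set are generically semisimple, so the flow shows that every slice is. The $W_j$ are coordinates on a slice at its semisimple points. This gives the first assertion for generic $t$.

Suppose the locus of triple eigenvalues contains a hypersurface. That hypersurface is not a slice, so it meets a generic slice in a hypersurface $D$. By tameness the algebra has $r$ or $r-1$ characters at a generic point of $D$.

In the first case, three of the coordinates $W_j$ would have constant differences on $D$, which is impossible. In the second, the germ is a product of $r-2$ one-dimensional F-manifolds and a two-dimensional one [He, Theorem 2.11], and $D$ comes from the caustic of the last factor. Then $D$ is tangent to all $r-1$ idempotents, so the $r-1$ characters are independent on $TD$. Only the merging pair of eigenvalues can coincide along $D$, which is again a contradiction.

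So the triple locus has codimension at least two, and it misses the disc over a generic $t$. ∎

Fix such a $t$. A basis $e$ of $K$ is a **Stokes basis** at $(\lambda_0,\varphi)$ if
$$\Psi=e\,e^{W/z}R,\qquad R^{\pm1}\text{ bounded},$$
for $\lambda$ near $\lambda_0$ and small $z$ in a sector $|\arg z-\varphi|\le\frac\pi2+\delta$.

To the monomial $T^k$ in the $(i,j)$ entry of a matrix we attach the **exponent** $w=W_j-W_i+2\pi ik\lambda$. Conjugation by $e^{W/z}$ turns that monomial into $e^{w/z}$. We call $\lambda\ne0$ **regular** if $\Theta$ has simple spectrum there, so that the only vanishing exponents are the constants on the diagonal. At a regular point a Stokes basis is unique up to scalars, since $e^{w/z}$ is unbounded in a sector wider than $\pi$ when $w\neq0$.

Let $e'$ be the dual basis, so that $(e'_i,e_j)=\delta_{ij}$. By (2.3) it is a Stokes basis for $\varphi+\pi$. Put $S=((e_i,e_j))$ and $S^*(T)=S(T^{-1})^t$. From $(a,b)(T^{-1})=(\mathfrak mb,a)$ we get
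$$e=e'S^*,\qquad \mathfrak me=e'S .\tag{5.1}$$
These are the transitions on the rays $\varphi+\frac\pi2$ and $\varphi+\frac{3\pi}2$. They are bounded after conjugation by $e^{W/z}$. So at a regular point we may scale $e$ to obtain
$$S=1+\big(\text{monomials with }\operatorname{Im}(we^{-i\varphi})>0\big).\tag{5.2}$$

**Lemma 5.2.** *For generic $\varphi$ there is a Stokes basis at $(0,\varphi)$, and it satisfies (5.2).*

*Proof.* Work near $\lambda=0$ along the lines $\lambda=\eta z$. Let $P_0(\lambda)$ be the matrix of normalized idempotents. By (2.2) and (3.1),
$$\frac{d}{dz}(\Psi P_0)=\Psi P_0\Big(\frac{d}{dz}\frac Wz+\frac{b(\lambda)}z\Big).$$
The matrix $b$ is antisymmetric by (2.3). Hence a gauge $P=P_0(1+zP_1(\lambda))$ replaces $b/z$ by a bounded term.

In the variable $\xi=1/z$, the derivative of $W_j/z$ is $\chi_j(E)$, which is close to $W_j(0)$. Consider a half plane $\operatorname{Re}(\xi e^{i\varphi})>C(1+|\eta|)$. For each pair $(i,j)$ there is a direction pointing into it along which $\operatorname{Re}\big((W_j-W_i)/z\big)$ decreases at a uniform rate. Integrating the usual Volterra equations along such rays gives a fundamental solution $e^{W/z}(1+O(z))$, uniformly in $\eta$. It is unique, so it is unchanged by a small rotation of the half plane. Thus
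$$\Psi P=e(\eta)\,e^{W/z}(1+O(z))$$
in a sector wider than $\pi$, where $e(\eta)$ is an entire frame of $\mathcal K$.

We have $P_0^{-1}\mathbb S(\lambda,0)P_0=e^{W'}$, so uniqueness gives $e(\eta+1)=e(\eta)$. Evaluating at $|z|\asymp(1+|\eta|)^{-1}$ and using Proposition 3.2 a), we get $e^{\pm1}=O(e^{C|\eta|})$ in a basis of $K$. Hence $e$ is a basis of $K$.

The diagonal entries of $S$ are bounded for all $\lambda$ near $0$, so they are constant. This gives (5.2). ∎

For $\lambda\neq0$, call $\varphi$ **admissible** if $|\varphi-\arg\lambda|<\frac\pi2$ and no nonzero exponent lies on the line $e^{i\varphi}\mathbb R$. The other directions are discrete in that interval. We continue $\arg\lambda$ along paths starting near $0$.

**Lemma 5.3.** *There is a Stokes basis at every regular $|\lambda|\le1$ for every admissible $\varphi$. When $\varphi$ increases past a direction $\varphi_0$, the basis changes to $e\,(S_0^*)^{-1}$. Here $S_0$ is $1$ plus the monomials of $S$ with exponent on $e^{i\varphi_0}\mathbb R_+$.*

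*Proof.* First fix $\lambda$. The matrix $S_0-1$ is nilpotent, since exponents add under multiplication and only finitely many lie on that ray. After conjugation, $S_0^*$ is bounded in the open half plane centred on $\varphi_0$.

We also have $e(S_0^*)^{-1}=e'(S_0^{-1}S)^*$. The nonconstant monomials of $(S_0^{-1}S)^*$ decay near the ray $\varphi_0+\frac\pi2$. So the new basis has the required asymptotics slightly beyond that ray. The same argument with $S_0=1$ treats the intervening directions, and decreasing $\varphi$ is similar.

Next fix $\varphi$, and let $\lambda$ move in a disc where (5.2) persists. The conjugated transitions (5.1) are exponentially close to $1$. For small $z$ they can therefore be split by matrices close to $1$ that are holomorphic in $\lambda$. This produces a frame $\tilde\Psi$ with the monodromy of $\Psi$, for which $e$ is a Stokes basis throughout the disc.

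The single-valued matrices $(\Psi^{-1}\tilde\Psi)^{\pm1}$ are bounded as $z\to0$ for an open set of $\lambda$. So their negative Laurent coefficients vanish identically, and $e$ is a Stokes basis for $\Psi$ on the whole disc.

These two steps continue the basis of Lemma 5.2 along any path of regular points. ∎

**Lemma 5.4.** *All these bases satisfy $\iota e=e\nu$ for one diagonal matrix of signs $\nu$, up to order.*

*Proof.* Take a regular point with $|\lambda|=1$, and a ray on which $\eta$ is not real. By Proposition 3.2 b), the growth of $\Psi^{-1}a$ for $a\in K$ depends only on which monomials occur in the components $a_p$. So $\iota e_j$ has the same growth as $e_j$ on a dense set of rays in a sector wider than $\pi$.

Expanding $\iota e_j$ in the basis $e$ now gives $\iota e_j=\nu_je_j$, and (5.2) gives $\nu_j=\pm1$. The changes of basis in Lemma 5.3 preserve this relation. ∎

**Proposition 5.5.** *For small $\varepsilon$, $G$ is positive on $\mathbb T$.*

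*Proof.* Let $\mathcal E$ be the bundle on $\mathbb P^1$ whose sections are pairs $(v_0,v_\infty)$, holomorphic inside and outside the unit circle, with $v_\infty=Gv_0$. It has degree zero because $G^\star=G$. The constant $\langle v,v\rangle=v_\infty^\star v_0$ is a Hermitian form on $H^0(\mathcal E)$. If this form is positive definite, then no nonzero section vanishes at a point. In that case $\mathcal E$ is trivial and $G$ is positive.

A section defines a $\mathcal K$-valued function $y$, equal to $\Psi v_0$ inside the circle and to $(\Psi^\star\kappa)^{-1}v_\infty$ outside. Let $e$ be a Stokes basis at $(u,\varphi)$, and put
$$\Lambda=\operatorname{diag}\exp\Big(\frac{W_j(u)}{\varepsilon\zeta}+\frac{\overline{W_j(u)}\,\zeta}{\varepsilon}\Big).$$
Write $y=e\Lambda a$ on the half plane centred on $\varphi$, and $y=e'\Lambda a'$ on the opposite one. The vectors $a$ and $a'$ are bounded near $0$ by the Stokes property. They are bounded near $\infty$ by duality and Lemma 5.4. Moreover $\langle v,v\rangle=a'^\star\nu a$.

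Rotate $\zeta$ so that the first half plane is the upper one. Since $\sigma(i)=-i$, Cauchy's formula applied to $a'(\bar\zeta)^\dagger\nu a(\zeta)$ gives
$$\langle v,v\rangle=\frac1\pi\int_{\mathbb R}a'^\dagger\nu\,a\,\frac{d\zeta}{1+\zeta^2}.\tag{5.3}$$
On the two half lines, $a'=\Lambda^{-1}S\Lambda a$ and $a'=\Lambda^{-1}S^*\Lambda a$ respectively. A monomial with exponent $w$ has modulus there
$$\exp\big(-|\operatorname{Im}(we^{-i\varphi})|\,(|\zeta|+|\zeta|^{-1})/\varepsilon\big).\tag{5.4}$$

*The signs.* Take a regular $u$ with $|u|=1$ and let $\varepsilon\to0$. Then $a'=(1+o(1))a$ on $\mathbb R$. Since $a$ and $a'$ lie in opposite Hardy spaces, $a$ is close to the constant $a(i)$ in $L^2(d\zeta/(1+\zeta^2))$. So $v\mapsto a(i)$ is injective, and $\langle v,v\rangle=a(i)^\dagger\nu a(i)+o(|a(i)|^2)$. Lemma 4.1 now forces $\nu=1$. In particular $S$ has real coefficients.

*Regular points and the origin.* Near such a point, (5.2) and (5.4) give
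$$\operatorname{Re}(a'^\dagger a)\ge c|a|^2\tag{5.5}$$
on $\mathbb R$ for small $\varepsilon$. By (5.3), $G$ is positive there.

*The remaining points.* Outside a neighbourhood of $0$ there are finitely many points $u_*$ that are not regular. At such a point the eigenvalues of $\Theta$ coincide in pairs, by Lemma 5.1. Choose the branches so that $W_i(u_*)=W_j(u_*)$ for each pair, and choose $\varphi$ admissible for $u_*$.

Near $u_*$, only the exponents $\pm(W_j-W_i)$ of the pairs cross the line $e^{i\varphi}\mathbb R$. Let $s$ be the corresponding coefficient of $S$. By Lemma 5.3, a full turn of $W_j-W_i$ changes $(e_i,e_j)$ by
$$\begin{pmatrix}1&0\\-s&1\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix},$$
or by its inverse, and restores $s$.

When $u$ goes twice around $u_*$, the functions $W_j$ return to themselves and $W_j-W_i$ makes a nonzero number of turns. By uniqueness of Stokes bases, a nonzero power of the displayed matrix is diagonal. Its trace is $2-s^2$, so $|s|<2$.

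Only finitely many bases occur near $u_*$. For each of them, the matrix relating $a'$ to $a$ is, up to a term exponentially small in $\varepsilon$, block diagonal. Its nontrivial blocks are unipotent of size two, with off-diagonal entry of modulus at most $|s|<2$. So (5.5) holds uniformly on a dense set of $u$ near $u_*$.

On this set, (5.3) bounds the Hardy norms of an orthonormal basis of sections. The functions $y$ are holomorphic across the real axis, so the mean value inequality bounds them on $|\zeta|=1$. This bounds $g^{\pm1}$, and Montel's theorem gives positivity on a full neighbourhood of $u_*$.

Finitely many of these neighbourhoods cover the disc $|u|\le1$, so one $\varepsilon$ works for all points. ∎

## 6. The hard Lefschetz property

A **system** of dimension $n$ consists of a finite set $F$, integers $0\le d_p\le n$, real numbers $h_p$ and $e_p$ with $(-1)^{d_p}e_p>0$, and vectors $f_p\in\mathbb R^F$ satisfying (2.1). We impose two conditions on the spans $V_k=\langle f_p:d_p\le k\rangle$:

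- $hV_k\subset V_{k+1}$;
- $V_k$ and $V_{n-1-k}$ are orthogonal complements for the form $\sum_pf(p)f'(p)/e_p$.

By the localization formula, every invariant symplectic form on $M$ defines a system. For any system the functions
$$B_{ab}(\rho)=\rho^{d_a+d_b-n}\sum_pf_a(p)f_b(p)e^{\rho h_p}/e_p$$
are entire. For $M$ they are the equivariant integrals $\int_M\alpha_a\alpha_be^{\omega}$ at $\lambda=\rho$.

Let $\Delta_k$ be the determinant of the block with $d_a,d_b\le k$. Let $D_k$ be the Schur complement in that block of the block with $d_a,d_b\le k-1$. We call the system **positive** if, for all $k$ and all $\rho\ge0$, we have $\Delta_k\ne0$ and $(-1)^kD_k>0$.

These conditions always hold for large $\rho$, locally uniformly in families. Indeed, by (2.1), after a diagonal rescaling $B$ tends to $\operatorname{diag}(f_p(p)^2/e_p)$.

**Proposition 6.1.** *The system of a tame action is positive.*

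*Proof.* By Propositions 4.2 and 5.5, $G$ is positive for $t=0$, $\varepsilon=\varepsilon_0$ and all small $q$. Put $L=-\log q$, $x=0$ and $\theta=-\rho/2L$.

For $\eta$ near $0$, the matrix $J$ is $(\alpha_{p'}|_p)(1+O(q))$. Rescale the basis by $(2L/\varepsilon)^{d}$, where $d=\operatorname{diag}(d_p)$, and rescale $G$ by a positive constant. Then (4.1) converges as $q\to0$, together with its derivative in $\rho$, to
$$G_\rho=\zeta^{-d}B(\rho)(-\zeta)^{d}.$$

Outside a discrete set of $\rho$ all $\Delta_k$ are nonzero, and $B=U^tDU$ with $U$ block upper unipotent and $D=\operatorname{diag}(D_k)$. Then
$$G_\rho=g^\star\,(-1)^dD\,g,\qquad g=(-\zeta)^{-d}U(-\zeta)^d,\qquad g(0)=1.$$
Such a factorization persists under perturbation, with the same signature. Hence $(-1)^kD_k>0$.

The bound $|H|\le CL$ becomes in the limit a bound on $\operatorname{tr}(D_k^{-1}D_k')^2$ that is independent of $\rho$. So $\log|\Delta_k|$ has bounded derivative outside a discrete set. The entire function $\Delta_k$ therefore has no real zero. ∎

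**Lemma 6.2.** *Positivity is constant in a connected continuous family of systems.*

*Proof.* Positivity is an open condition, so we show that it is closed. Consider a positive system, normalized so that $\sum h_p=0$.

For $\rho>0$, decompose $\mathbb R^F$ orthogonally along the flag $V_\bullet$ for the form $\sum ff'e^{\rho h}/e$. The operator $h$ is self-adjoint and block tridiagonal. Its diagonal blocks $h_{kk}$ act on definite spaces, so they have real eigenvalues.

Let $\delta_k$ be the logarithm of the absolute value of the determinant of the form on $V_k$. Then
$$\delta_k'=\sum_{j\le k}\operatorname{tr}h_{jj},\qquad\delta_k''=\operatorname{tr}(h_{k,k+1}h_{k+1,k}).$$
Write $h_{kk}=H_k+(n-2k)/\rho$ and $\psi=\sum_k\log|\Delta_k|$. Using $\operatorname{tr}h^2=\sum\operatorname{tr}h_{kk}^2+2\sum\delta_k''$, we find
$$\psi'=\tfrac12\sum_k(n-2k)\operatorname{tr}H_k,\qquad \psi''+\frac2\rho\psi'=\tfrac12\Big(\operatorname{tr}h^2-\sum_k\operatorname{tr}H_k^2\Big)\le\tfrac12\operatorname{tr}h^2 .$$
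Integrating from $0$ gives $\psi(\rho)\ge\psi(R)-R^2\operatorname{tr}h^2/12$ for $0\le\rho\le R$.

Choose $R$ beyond which positivity holds locally uniformly. The inequality then keeps every $\Delta_k$ away from zero on $[0,R]$ in the limit. ∎

*Proof of Theorem 1.1 a).* By Proposition 6.1 and Lemma 6.2, the system of $\omega'$ is positive. At $\rho=0$, $B$ is the form $\int_M\alpha\beta e^{\omega'}$ on $H^*(M,\mathbb R)$.Let $\alpha\in H^{2k}$ be nonzero and primitive. Then $\alpha$ is orthogonal to $H^{<2k}$ for this form. Hence
$$(-1)^k\int_M\alpha^2\omega'^{\,n-2k}>0.$$
Every class in $H^{2k}$ annihilated by $\omega'^{\,n-2k}$ is primitive, so it must be zero. The odd cohomology vanishes, and Poincaré duality finishes the proof. ∎

## 7. The log-concavity

*Proof of Theorem 1.1 b).* Let $\xi$ generate the circle. Let $\Phi$ be the moment map of the torus, with sign chosen so that $h=\langle\Phi,\xi\rangle$. Choose the classes $\alpha_p$ to be equivariant for the torus, so that $f_p(p')$ and $e_p$ become polynomials on its Lie algebra.

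Take vectors $v_1,\dots,v_m$ in the Lie algebra. Take numbers $\sigma>0$ and $s_j$ with $s_j+\sigma\langle\Phi,v_j\rangle>0$ on $M$. For small $a>0$ we define a system of dimension $n+m$ on $F\times\{\pm a\}^m$. At a point $(p,x)$ put $y=\xi+\sum x_jv_j$ and
$$e=e_p(y)\prod_j2x_j,\qquad h=\sigma\langle\Phi(p),y\rangle+\sum_js_jx_j.$$
The basis vectors are $f_p(y)\prod_{j\in I}(x_j-a)$, of degree $d_p+|I|$. This is the system of an $M$-bundle over $(S^2)^m$. Condition (2.1) holds because $h$ increases with each $x_j$.

Increase the $s_j$, and then shrink the $v_j$ to zero. This deforms the system to the tensor product of the system of $M$ with $m$ systems of $S^2$. The system of $S^2$ is positive by direct computation, and tensor products of positive systems are positive. By Lemma 6.2 our system is positive.

Now set $\rho=0$. Localization gives
$$\Delta_0=\sigma^n\int_M\prod_j\big(s_j+\sigma\langle\Phi,v_j\rangle\big)\frac{\omega'^{\,n}}{n!}.$$
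The derivatives of $h$ with respect to $(\sigma,s)$ lie in $V_1$. For such a derivative $v$, the first and second derivatives of $\Delta_0$ are $B(1,v)$ and $B(v,v)$. So $D_1<0$ implies that $\log\Delta_0$ is concave in $(\sigma,s)$.

Let the $v_j$ consist of $N$ copies of each vector of a basis and $N$ copies of its negative. Take the corresponding $s_j$ to be $R-b_i$ and $R+b_i$, with $R$ large. We find that
$$\sigma^n\int_M\prod_{i=1}^l\big(R^2-(\sigma\Phi_i-b_i)^2\big)^N\frac{\omega'^{\,n}}{n!}$$
is log-concave in $(\sigma,b)$ on any given bounded convex set with $\sigma>0$.

After normalization the integrand is an approximate identity as $N\to\infty$. Since $f$ is continuous on the interior of the polytope, $\sigma^{n-l}f(b/\sigma)$ is log-concave on the cone over that interior. This function is positive and homogeneous of degree $n-l$, so its $(n-l)$-th root is concave. Setting $\sigma=1$ completes the proof. ∎

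## References

[BIRS] L. Jeffrey, T. Holm, Y. Karshon, E. Lerman, E. Meinrenken, *Moment maps in various geometries*, BIRS workshop report, 2005.

[C1] Y. Cho, *The log-concavity conjecture on semifree symplectic $S^1$-manifolds with isolated fixed points*, arXiv:1103.2998.

[C2] Y. Cho, *Unimodality of Betti numbers for Hamiltonian circle actions in dimension ten*, arXiv:2611.38693.

[CDH] B. Chen, C.-Y. Du, J. Hu, *Weighted-blowup correspondence of orbifold Gromov–Witten invariants and applications*, Math. Ann. 374 (2019).

[CGV] S. Cecotti, D. Gaiotto, C. Vafa, *$tt^*$ geometry in 3 and 4 dimensions*, arXiv:1312.1008.

[CI] T. Coates, H. Iritani, *On the convergence of Gromov–Witten potentials and Givental's formula*, Michigan Math. J. 64 (2015).

[CK] Y. Cho, M. K. Kim, *Hard Lefschetz property for Hamiltonian circle actions with self-indexing moment maps*, Math. Res. Lett. 23 (2016).

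[CL] B. Chen, A.-M. Li, *Symplectic virtual localization of Gromov–Witten invariants*, arXiv:math/0610370.

[CR] W. Chen, Y. Ruan, *Orbifold Gromov–Witten theory*, Contemp. Math. 310 (2002).

[Do] S. Donaldson, *Boundary value problems for Yang–Mills fields*, J. Geom. Phys. 8 (1992).

[Du] B. Dubrovin, *Painlevé transcendents in two-dimensional topological field theory*, in The Painlevé Property, Springer, 1999.

[FZ] A. Ferrari, D. Zhang, *Berry connections for 2d (2,2) theories, monopole spectral data & (generalised) cohomology theories*, arXiv:2311.08454.

[GGI] S. Galkin, V. Golyshev, H. Iritani, *Gamma classes and quantum cohomology of Fano manifolds*, Duke Math. J. 165 (2016).

[Gi] A. Givental, *Elliptic Gromov–Witten invariants and the generalized mirror conjecture*, in Integrable Systems and Algebraic Geometry, World Scientific, 1998.

[GIL] M. Guest, A. Its, C.-S. Lin, *Isomonodromy aspects of the $tt^*$ equations of Cecotti and Vafa II*, Comm. Math. Phys. 336 (2015).

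[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[Gr] W. Graham, *Logarithmic convexity of push-forward measures*, Invent. Math. 123 (1996).

[GT] R. Goldin, S. Tolman, *Towards generalizing Schubert calculus in the symplectic category*, J. Symplectic Geom. 7 (2009).

[He] C. Hertling, *Frobenius Manifolds and Moduli Spaces for Singularities*, Cambridge University Press, 2002.

[HL] M. Harada, G. Landweber, *Surjectivity for Hamiltonian G-spaces in K-theory*, Trans. Amer. Math. Soc. 359 (2007).

[I1] H. Iritani, *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*, Adv. Math. 222 (2009).

[I2] H. Iritani, *Shift operators and toric mirror theorem*, Geom. Topol. 21 (2017).

[J] F. Janda, *Frobenius manifolds near the discriminant and relations in the tautological ring*, arXiv:1505.03419.

[Ka] Y. Karshon, *Example of a non-log-concave Duistermaat–Heckman measure*, Math. Res. Lett. 3 (1996).

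[Lin] Y. Lin, *The log-concavity conjecture for the Duistermaat–Heckman measure revisited*, arXiv:math/0703297.

[Mi] T. Milanov, *Convergence of the big J-function of a GKM manifold*, arXiv:2611.23650.

[Ok] A. Okounkov, *Brunn–Minkowski inequality for multiplicities*, Invent. Math. 125 (1996).

[R] F. Reyes, *Isomonodromic deformations along the caustic of a Dubrovin–Frobenius manifold*, arXiv:2209.01062.

[Sa] C. Sabbah, *Fourier–Laplace transform of a variation of polarized complex Hodge structure*, J. Reine Angew. Math. 621 (2008).

[Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968).

[W] R. Ward, *On self-dual gauge fields*, Phys. Lett. A 61 (1977).
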